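\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HNF}{HNF}

\title[Representations of arithmetic matroids by square roots]{Representations of torsion-free\\ arithmetic matroids by square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Pagaria and Paolini, of the representations of a torsion-free arithmetic matroid.
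It rests on a closed formula: over $\Q$, the vectors of any representation can be identified with the square roots of explicit rational functions, which depend only on the multiplicities of the bases.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The arithmetic matroid of a list of integer vectors records, for every sublist, the rank of the subgroup it generates and the index of that subgroup in its saturation.
Different lists can have the same arithmetic matroid, and one would like to find all of them.
For a torsion-free arithmetic matroid $M=(E,\rk,m)$ of rank $r$, this was done by Pagaria and Paolini \cite[Section~5]{PP21} in terms of an auxiliary object, the reduction $\overline M$.
They show that, if $M$ is representable, then $\overline M$ has exactly one essential representation $A$ up to equivalence, and each essential representation of $M$ is equivalent to a product $HA$, where $H$ is a Hermite normal form of determinant $m(E)$.
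Moreover, there are at most $m(E)^{r-1}$ equivalence classes, and an algorithm lists them.
In this note we prove all these statements, using only textbook linear algebra.

The difficulty lies in the signs, because the multiplicities only give the absolute values of the maximal minors.
The proof in \cite{PP21} relies on a method of Lenz \cite{Len19}: one normalizes the signs of the entries along a spanning forest of a bipartite graph, and recovers the others by an induction over cycles.
Our proof never determines a sign.
Once the notation is fixed (Section~\ref{sec:preliminaries}), we define rational functions $q_e$ from the multiplicities, and show that every essential representation $(v_e)$ embeds linearly into $\Q(x_1,\dots,x_n)$ with
\[ v_e \longmapsto \pm\sqrt{q_e} \]
(Section~\ref{sec:roots}).
The ambiguity of a square root is exactly the one allowed by the equivalence of representations.
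So this formula gives both the uniqueness and the construction of $A$.
Its proof amounts to differentiating the inverse of a matrix.

In Section~\ref{sec:reduction} we represent $\overline M$ by looking at one block triangular matrix.
This takes the place of the argument in \cite[Sections~3 and~4]{PP21}, which passes through two gcd properties and the representability of the dual.

In Section~\ref{sec:representations} we deduce the classification (Theorem~\ref{thm:main}), the bound (Corollary~\ref{cor:bound}), and the algorithm (Proposition~\ref{prop:algorithm}).
These last steps were already short in \cite{PP21}, and we follow that paper in the use of the Hermite normal form.
Two examples are worked out in Section~\ref{sec:examples}.

\section{Preliminaries}
\label{sec:preliminaries}

This section collects the notation and the two facts on integer matrices that we need.
An \emph{arithmetic matroid} $M=(E,\rk,m)$ consists of a matroid $(E,\rk)$ and of a positive integer $m(X)$ for each $X\subseteq E$, subject to certain axioms \cite{DM13,BM14}.
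We never use these axioms, so everything below applies to an arbitrary function $m$ with positive integer values.
One calls $M$ \emph{torsion-free} if $m(\emptyset)=1$, and \emph{surjective} if $m(E)=1$.
We write $[i]=\{1,\dots,i\}$, $E=[n]$, and $r=\rk(E)$.

\begin{definition}
A \emph{representation} of $M$ is a list $(v_e)_{e\in E}$ in a finitely generated abelian group $G$ such that, for each $X \subseteq E$, the subgroup $G_X$ generated by $(v_e)_{e\in X}$ has rank $\rk(X)$ and satisfies $|\Tor(G/G_X)|=m(X)$.
It is \emph{essential} if $G$ has rank $r$.
\end{definition}

Replacing $G$ with the saturation of $G_E$ makes any representation essential.
From now on $M$ is torsion-free.
Then $G$ is free, and we regard an essential representation as an integer $r\times n$ matrix $A$ of rank $r$, with columns $v_e$.
Two such matrices $A$ and $C$ are \emph{equivalent} if $C=UAS$, where $U\in\GL(r;\Z)$ and $S$ is a \emph{sign matrix}, i.e.\ a diagonal matrix with diagonal entries $\pm1$.
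We denote by $A_X$ the submatrix formed by the columns in $X$.

The following facts are standard (see \cite[Chapter~II]{New72}).
\begin{enumerate}
\item[(F1)] If an integer matrix $A$ has $k$ rows and rank $k$, the subgroup generated by its columns has index $\delta(A)$ in $\Z^k$, where $\delta(A)$ is the gcd of the $k\times k$ minors. An empty determinant is equal to $1$.
\item[(F2)] For an integer matrix $A$ with $r$ rows, exactly one of the matrices $UA$ with $U\in\GL(r;\Z)$ is in Hermite normal form. It is computable, and is denoted by $\HNF(A)$. A nonsingular square matrix $H$ is in Hermite normal form when it is upper triangular, its diagonal is positive, and $0\le h_{ij}<h_{jj}$ for $i<j$.
\end{enumerate}
By (F1), an essential representation $A$ of $M$ satisfies $\delta(A)=m(E)$, and $|\det A_B|=m(B)$ for every basis $B$.
Its other maximal minors vanish.

\section{The square root formula}
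\label{sec:roots}

In this section we recover a representation over $\Q$ from the multiplicities of the bases.
We work in the field $\Q(x)=\Q(x_1,\dots,x_n)$, with $\partial_e=\partial/\partial x_e$.

\begin{definition}
\label{def:q}
Let
\[ \Psi=\sum_{B\text{ basis}} m(B)^2\prod_{e\in B}x_e,
\qquad \ell_e=\frac{\partial_e\Psi}{\Psi}. \]
Fix a subset $K\subseteq E$ which is maximal with the property that $\partial_j\ell_k=0$ for all distinct $j,k\in K$.
For $e\in E$, set
\[ q_e=-\sum_{k\in K}\partial_e\ell_k. \]
\end{definition}

These objects have a history.
For a representable $M$, the polynomial $\Psi$ is the configuration polynomial of \cite{BEK06}, and the polynomials $-\Psi^2\,\partial_j\ell_k$ are its Rayleigh differences.
The identities \eqref{eq:derivatives} and \eqref{eq:rayleigh} below are classical; see \cite[Theorem~3.1]{AV22} for a polynomial version.
Kummer, Plaumann, and Vinzant \cite{KPV15}, and later Al Ahmadieh and Vinzant \cite{AV21}, used square roots of Rayleigh differences to build determinantal representations, in the spirit of Dixon \cite{Dix02}.
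The construction in \cite{AV21} splits the polynomial into irreducible factors, adjusts the signs in a matrix of square roots modulo each factor, and takes an adjugate.
The point of the next theorem is that a single list of square roots, with arbitrary signs, is already the configuration we are looking for.

\begin{theorem}
\label{thm:roots}
Let $v_1,\dots,v_n\in\Z^r$ be an essential representation of $M$.
There is an injective $\Q$-linear map $\varphi\colon\Q^r\to\Q(x)$ such that $\varphi(v_e)^2=q_e$ for all $e\in E$.
\end{theorem}

\begin{proof}
The matrix $N=\sum_e x_ev_ev_e^T$ has determinant $\Psi\neq0$, by the Cauchy--Binet formula.
For $u,v\in\Q^r$, put $\langle u,v\rangle=u^TN^{-1}v\in\Q(x)$.
This pairing is symmetric, and $\langle u,u\rangle\ne0$ for $u\neq0$ because $N$ is positive definite at $x=(1,\dots,1)$.
The rules $\partial_e\det N=\det N\cdot\tr(N^{-1}\partial_eN)$ and $\partial_e(N^{-1})=-N^{-1}(\partial_eN)N^{-1}$ give
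\begin{equation}
\label{eq:derivatives}
\ell_e=\langle v_e,v_e\rangle,
\qquad
\partial_e\langle u,v\rangle=-\langle u,v_e\rangle\langle v_e,v\rangle,
\end{equation}
and in particular
\begin{equation}
\label{eq:rayleigh}
-\partial_e\ell_k=\langle v_e,v_k\rangle^2.
\end{equation}
Thus $K$ indexes a maximal family of pairwise orthogonal vectors of the list.

Let $w=\sum_{k\in K}v_k$, and define $\varphi(u)=\langle u,w\rangle$.
By orthogonality, $\langle w,w\rangle=\sum_{k\in K}\ell_k$.
Applying $-\partial_e$ to this equality, we get
\[ \varphi(v_e)^2=q_e=\sum_{k\in K}\langle v_e,v_k\rangle^2. \]

It remains to prove injectivity.
If $v_e\ne0$, the last sum has a nonzero term: for $e\in K$ take $k=e$, and for $e\notin K$ use the maximality of $K$.
A sum of squares in $\Q(x)$ with a nonzero term is nonzero, so $\varphi(v_e)\neq0$.
Now let $\varphi(u)=0$.
By \eqref{eq:derivatives},
\[ 0=\partial_e\varphi(u)=-\langle u,v_e\rangle\,\varphi(v_e), \]
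so $\langle u,v_e\rangle=0$ whenever $v_e\neq0$.
These vectors span $\Q^r$, hence $\langle u,u\rangle=0$ and $u=0$.
\end{proof}

\begin{corollary}
\label{cor:rigidity}
Let $A$ and $C$ be integer $r\times n$ matrices of rank $r$.
Suppose that there is a constant $\lambda>0$ with $|\det C_B|=\lambda\,|\det A_B|$ for all $r$-subsets $B\subseteq E$.
Then $CS=QA$ for some $Q\in\GL(r;\Q)$ and some sign matrix $S$.
\end{corollary}

\begin{proof}
The arithmetic matroids of $A$ and $C$ have proportional polynomials $\Psi$.
So they have the same $\ell_e$ and, with the same choice of $K$, the same $q_e$.
The two embeddings of Theorem~\ref{thm:roots} then satisfy $\varphi_A(A_e)=\pm\varphi_C(C_e)$ for all $e$.
In particular they have the same image, and we can take $Q=\varphi_C^{-1}\circ\varphi_A$.
\end{proof}

\section{Reduction of representable matroids}
\label{sec:reduction}

Here we show that a representation of $M$ becomes a representation of $\overline M$ when the ambient lattice is replaced by the one generated by the vectors.
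This is the torsion-free case of \cite[Theorem~4.6]{PP21}.

\begin{definition}[{\cite[Definition~4.1]{PP21}}]
Let $d$ be the gcd of the multiplicities of all bases.
The \emph{reduction} of $M$ is $\overline M=(E,\rk,\overline m)$, where
\[ \overline m(X)=\frac1d\,\gcd\{\,m(B)\mid B\text{ basis},\ |B\cap X|=\rk(X)\,\}. \]
\end{definition}

Directly from the definition, $\overline m(\emptyset)=\overline m(E)=1$, and $\overline m(B)=m(B)/d$ for every basis $B$.

\begin{lemma}
\label{lem:reduction}
Let $C$ be an essential representation of $M$, and let $A$ be the matrix of coordinates of its columns in a basis of the lattice $C\Z^n$.
Then $A$ is an essential representation of $\overline M$.
\end{lemma}

\begin{proof}
The matrices $A$ and $C$ define the same rank function.
By (F1), the lattice $C\Z^n$ has index $d$ in $\Z^r$, so $|\det A_B|=m(B)/d$ for every basis $B$.
Therefore, if $X\subseteq E$ has rank $k$, then $\overline m(X)$ is the gcd of the maximal minors of $A$ with exactly $k$ columns in $X$.

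List the columns in $X$ first.
After a left multiplication by an element of $\GL(r;\Z)$, we have
\[ A=\begin{pmatrix}A'&*\\0&A''\end{pmatrix}, \]
where $A'$ has size $k\times|X|$ and rank $k$.
The minors in question are the products of a maximal minor of $A'$ with a maximal minor of $A''$, so $\overline m(X)=\delta(A')\,\delta(A'')$.
The columns of $A$ generate $\Z^r$, hence those of $A''$ generate $\Z^{r-k}$.
By (F1) we conclude that $\delta(A'')=1$ and $\overline m(X)=\delta(A')=|\Tor(\Z^r/A_X\Z^X)|$.
\end{proof}

\section{Classification of the representations}
\label{sec:representations}

We are ready to prove the main results of \cite{PP21}, namely Theorem~5.4, Corollary~5.5, and the accompanying algorithm.

The first uniqueness statement, for arithmetic matroids with a basis of multiplicity one, appears in work of Callegaro and Delucchi \cite{CD17}.
Lenz \cite{Len19} proved uniqueness in the weakly multiplicative case, adapting the spanning forest method of Brylawski and Lucas \cite{BL76}.
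Pagaria \cite[Section~3]{Pag19} carried this method over to rational matrices and settled the surjective case; the statement of Corollary~\ref{cor:rigidity} is essentially his.
The related theorem that a symmetric matrix is determined by its principal minors, up to conjugation by a sign matrix, goes back to Engel and Schneider \cite{ES80}.
None of these results is used here.

\subsection{The classification and the bound}

By Lemma~\ref{lem:reduction}, the matrix $A$ of the next statement exists whenever $M$ is representable.

\begin{theorem}
\label{thm:main}
Let $M$ be a torsion-free arithmetic matroid of rank $r$, and let $A$ be an essential representation of $\overline M$.
For each essential representation $C$ of $M$, there is an integer $r\times r$ matrix $H$ in Hermite normal form such that $\det H=m(E)$ and $C$ is equivalent to $HA$.
\end{theorem}

\begin{proof}
Since $m(B)=d\,\overline m(B)$ for all bases, Corollary~\ref{cor:rigidity} gives $CS=QA$.
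Since $\overline m(E)=1$, we have $A\Z^n=\Z^r$.
Hence $Q\Z^r=C\Z^n$, which is a subgroup of index $m(E)$ in $\Z^r$.
So $Q$ is an integer matrix with $|\det Q|=m(E)$.
Its Hermite normal form $H=UQ$ satisfies $UCS=HA$.
\end{proof}

\begin{corollary}
\label{cor:bound}
The essential representations of a torsion-free arithmetic matroid $M$ of rank $r$ fall into at most $m(E)^{r-1}$ equivalence classes.
In particular, there is at most one class if $M$ is surjective, and at most one class for $\overline M$.
\end{corollary}

\begin{proof}
We may assume that $M$ is representable and that $[r]$ is a basis.
By Lemma~\ref{lem:reduction} and (F2), the reduction has an essential representation $A$ such that $A_{[r]}$ is upper triangular, with positive diagonal $a_1,\dots,a_r$.
Let $H$ be as in Theorem~\ref{thm:main}, with diagonal $h_1,\dots,h_r$.
The first $i$ columns of $HA$ generate a subgroup of $\Z^i\times\{0\}$, whose index is
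\begin{equation}
\label{eq:diagonal}
m([i])=h_1a_1\cdots h_ia_i.
\end{equation}
These equations determine $h_1,\dots,h_r$.
There are $h_i$ choices for each of the $i-1$ entries above $h_i$, so the number of possible matrices $H$ is at most
\[ \prod_{i=1}^rh_i^{i-1}\le(h_1\cdots h_r)^{r-1}=m(E)^{r-1}. \qedhere \]
\end{proof}

\subsection{Listing the representations}

Given a torsion-free arithmetic matroid $M$, labeled so that $[r]$ is a basis, proceed as follows.
\begin{enumerate}
\item For each $e\in E$, compute the integer polynomial
\[ \Psi^2q_e=\sum_{k\in K}\big(\partial_e\Psi\,\partial_k\Psi-\Psi\,\partial_e\partial_k\Psi\big), \]
and let $g_e\in\Z[x]$ be either of its square roots.
If there is none, return the empty list.
\item Find a basis of the abelian group generated by $g_1,\dots,g_n$, and let $A$ be the Hermite normal form of the matrix of their coordinates.
If $A$ does not have $r$ rows, return the empty list.
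\item Form the products $HA$, where $H$ ranges over the Hermite normal forms of determinant $m(E)$ that satisfy \eqref{eq:diagonal}.
Keep those whose ranks and multiplicities agree with $M$.
\item Keep one matrix from each equivalence class.
By (F2), two matrices $C$ and $C'$ are equivalent exactly when $\HNF(CS)=\HNF(C')$ for some sign matrix $S$.
\end{enumerate}

\begin{proposition}
\label{prop:algorithm}
This procedure returns exactly one essential representation of $M$ from each equivalence class.
In particular, it decides whether $M$ is representable.
\end{proposition}

\begin{proof}
By steps (3) and (4), the output consists of pairwise inequivalent essential representations.
Suppose that $C$ is an essential representation, and let $\varphi$ be given by Theorem~\ref{thm:roots}.
Then $\Psi^2q_e$ is a square in $\Q(x)$, hence in the unique factorization domain $\Z[x]$.
The map $u\mapsto\Psi\,\varphi(u)$ sends $C_e$ to $\pm g_e$, and is an isomorphism from $C\Z^n$ onto the group of step (2).
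So $A$ is an essential representation of $\overline M$, by Lemma~\ref{lem:reduction}.
By Theorem~\ref{thm:main} and \eqref{eq:diagonal}, a matrix equivalent to $C$ is kept in step (3).
\end{proof}

\begin{remark}
The simplification concerns the proof, and we claim no gain in speed.
The polynomials of step (1) have at most $3^n$ terms, to be compared with the $2^n$ multiplicities checked in step (3), whereas the method of \cite{PP21} finds its candidate $A$ from polynomially many multiplicities.
Step (4) can be accelerated with the signed Hermite normal form of \cite[Section~6]{PP21}, a separate result which we neither use nor reprove.
\end{remark}

\section{Examples}
\label{sec:examples}

We close by running the procedure on two small arithmetic matroids.
In both cases one can take $K=\{1\}$.

\begin{example}
Let $M$ be the uniform matroid of rank $2$ on four elements, with all multiplicities equal to $1$.
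Then $\Psi=\sum_{i<j}x_ix_j$ and $\Psi^2q_2=x_3^2+x_3x_4+x_4^2$.
This is not a square, so $M$ is not representable.
\end{example}

\begin{example}
The following arithmetic matroid is taken from \cite[Section~3]{Pag19}.
It is uniform of rank $2$ on three elements, with
\[ m(\{1,2\})=10,\quad m(\{1,3\})=15,\quad m(\{2,3\})=25,\quad m(E)=5, \]
and all other multiplicities equal to $1$.
Dropping a factor $25$, we have $\Psi=4x_1x_2+9x_1x_3+25x_2x_3$, and step (1) gives
\[ g_1=4x_2+9x_3,\qquad g_2=15x_3,\qquad g_3=10x_2. \]
The group generated by these polynomials has basis $(g_1,\,2g_1-g_2-g_3)$.
By \eqref{eq:diagonal}, the diagonal of $H$ is $(1,5)$.
Thus
\[ A=\begin{pmatrix}1&1&1\\0&2&-3\end{pmatrix},
\qquad
HA=\begin{pmatrix}1&1+2t&1-3t\\0&10&-15\end{pmatrix}
\quad(0\le t\le4). \]
The matrix $HA$ represents $M$ exactly when its columns are primitive, that is, when $t\neq2$.
A sign matrix occurring in an equivalence between two of these matrices must preserve their common kernel, which is spanned by $(5,-3,-2)$.
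It is therefore $\pm I$, and (F2) shows that the two values of $t$ coincide.
Hence $M$ has exactly four essential representations up to equivalence.
\end{example}

\end{document}
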